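\documentclass[11pt]{article}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsthm,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand\mysection[1]{\refstepcounter{section}
   \section*{\normalsize\bf\thesection.~#1}}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\oF}{\overline F}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\Large\bf
RANDOMLY STOPPED SUMS WITH HEAVY TAILS:\\
THE EXACT CLASS OF DISTRIBUTIONS}

\begin{abstract}
Let $S_n$ be a random walk whose increments have distribution $F$ with a
finite mean, let $M_n$ be its partial maxima, and let $\tau$ be an
independent counting variable with a finite mean. Denisov, Foss and
Korshunov proved that
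$$
\P\{S_\tau>x\}\sim\P\{M_\tau>x\}\sim\E\tau\,\oF(x)
\ \mbox{ as }x\to\infty
$$
if $F\in\cS^*$ and either the drift is negative or the tail of $\tau$ is
suitably lighter than that of $F$. We replace $F\in\cS^*$ by necessary and
sufficient conditions.

Under negative drift, the asymptotics hold for every $\tau$ if and only if
$F$ is long-tailed and the absolute value of the drift is strictly greater
than a constant $d(F)$ determined by the tail of $F$. This constant
vanishes on $\cS^*$, but can take any positive value for a subexponential
distribution. We also identify the largest shift-invariant class on which
both cases of the theorem are true. It is strictly larger than $\cS^*$ and
contains distributions whose integrated tail is not subexponential.

The proofs rest on a description of all long-tailed distributions with
negative mean for which $\P\{M_n>x\}\le Kn\oF(x)$ for all $n$ and $x$.

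{\it AMS subject classifications}: Primary 60E05; secondary 60F10, 60G50,
60G70

{\it Key words and phrases:} Random sums; Maximum of a random walk;
Kesten's bound; Critical drift; Subexponential distributions
\end{abstract}

\mysection{Introduction}\label{intro}

Consider a random walk $S_0=0$, $S_n=\xi_1+\ldots+\xi_n$, whose increments
are independent copies of a random variable $\xi$ with distribution $F$,
and put $M_n=\max(S_0,\ldots,S_n)$. Throughout the paper, $\E|\xi|<\infty$
and $\oF(x)=\P\{\xi>x\}$ is positive for all $x$. By a {\it counting
variable} we mean a non-negative integer-valued random variable $\tau$
which is independent of the walk and satisfies $0<\E\tau<\infty$. We ask
for which distributions $F$ one has
\begin{equation}\label{wald}
\P\{S_\tau>x\}\sim\P\{M_\tau>x\}\sim\E\tau\,\oF(x)
\ \mbox{ as }x\to\infty.
\end{equation}

We use three standard classes, see [\ref{FKZ}]. The distribution $F$ is
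{\it long-tailed}, $F\in\cL$, if $\oF(x+1)\sim\oF(x)$. It is
{\it subexponential}, $F\in\cS$, if
$\P\{\xi_1^++\xi_2^+>x\}\sim2\oF(x)$. It belongs to Kl\"uppelberg's class
$\cS^*$ if $\int_0^x\oF(x-y)\oF(y)dy\sim2\E\xi^+\oF(x)$. We have
$\cS^*\subset\cS\subset\cL$. If $F\in\cS^*$, then the {\it integrated tail
distribution}, with density $\oF(y)/\E\xi^+$ for $y>0$, is subexponential
too [\ref{Kl}]. If $F\in\cS$, then (\ref{wald}) holds for bounded $\tau$
and, by Kesten's bound, for every $\tau$ with a finite exponential moment.

For heavy-tailed $\tau$, the basic result is due to Denisov, Foss and
Korshunov [\ref{DFK}, Theorem 1]. It says that the following two statements
are true for every $F\in\cS^*$.
\begin{itemize}
\item[(A)] If $\E\xi<0$, then (\ref{wald}) holds for every counting
variable.
\item[(B)] If $\E\xi\ge0$, then (\ref{wald}) holds for every counting
variable such that, for some $c>\E\xi$,
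\begin{equation}\label{tau}
\P\{c\tau>x\}=o(\oF(x))\ \mbox{ as }x\to\infty.
\end{equation}
\end{itemize}
An example in [\ref{DFK}] shows that $\cS^*$ cannot be replaced here by
$\cS$. Moreover, for {\it stopping times} the class $\cS^*$ is exact. Foss
and Zachary [\ref{FZ}] showed that, for $F\in\cL$ with negative mean,
$\P\{M_\sigma>x\}\sim\E\sigma\,\oF(x)$ for all integrable stopping times
$\sigma\ge1$ if and only if $F\in\cS^*$. We show that for independent times
the answer is different, and we find it.

The answer involves the probability of several large jumps. For $k\ge1$ and
$t>0$, put
$$
q_k(t)=\sup_{x\ge t}
\frac{t^k\,\P\{\xi_1>t,\ldots,\xi_{k+1}>t,\ S_{k+1}>x+kt\}}{(k+1)\oF(x)},
\qquad q_k=\limsup_{t\to\infty}q_k(t).
$$
Define the {\it critical drift} of $F$ by
$$
d(F)=e\,\inf_{k\ge1}q_k^{1/k}\ \mbox{ if }q_1<\infty,
\qquad d(F)=\infty\ \mbox{ otherwise}.
$$
It is the same for all {\it shifts} of $F$, that is, for the distributions
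of $\xi+s$, $s\in{\bf R}$. We also need the condition
\begin{equation}\label{J}
\int_0^x\oF(x-\theta y)\oF(y)dy=O(\oF(x))\ \mbox{ as }x\to\infty.
\end{equation}
Let $\cW$ be the class of all $F\in\cL$ such that $d(F)=0$ and (\ref{J})
holds for every $\theta\in(0,1)$.

\begin{Theorem}\label{main}
{\rm(i)} Let $\E\xi<0$. Relation {\rm(\ref{wald})} holds for every counting
variable if and only if
$$
F\in\cL\quad\mbox{and}\quad \E\xi+d(F)<0.
$$

{\rm(ii)} Statements {\rm(A)} and {\rm(B)} are true for all shifts of $F$
if and only if $F\in\cW$.
\end{Theorem}

Thus $\cW$ is the largest shift-invariant class that can take the place of
$\cS^*$ in [\ref{DFK}, Theorem 1]. Part (i) covers the boundary case
$|\E\xi|=d(F)$, where the asymptotics fail. In fact, if
$0<-\E\xi\le d(F)$, then $\P\{M_\tau>x\}/\oF(x)$ is unbounded for some
counting variable. If $0<-\E\xi<d(F)$, the same is true of
$\P\{S_\tau>x\}/\oF(x)$.

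The constant $d(F)$ has the following informal meaning. A walk with drift
$-a$ loses about $an$ in $n$ steps. Choose $t$ so that $kt=an$. At the
least favourable level $x$, the paths with $k+1$ large jumps then
contribute about
$$
\binom n{k+1}\frac{(k+1)q_k}{t^k}\,\oF(x)\approx
n\oF(x)\,\frac{k^k}{k!}\,\frac{q_k}{a^k}
$$
to $\P\{S_n>x\}$. On the exponential scale, the factor following $n\oF(x)$
behaves as $(d(F)/a)^k$.

When $\E\xi+d(F)\ge0$, this sum takes over the role of the mean in (B).

\begin{Theorem}\label{positive}
Let $F\in\cS$.

{\rm(i)} Suppose that $v=\E\xi+d(F)$ is finite and non-negative. Let $c>v$,
and let {\rm(\ref{J})} hold for some $\theta\in(v/c,1]$. Then
{\rm(\ref{wald})} holds for every counting variable satisfying
{\rm(\ref{tau})}.

{\rm(ii)} Conversely, let $c\ge\E\xi>0$. If {\rm(\ref{wald})} holds for
every counting variable satisfying {\rm(\ref{tau})}, then {\rm(\ref{J})}
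holds for every $\theta\in(0,\E\xi/c)$.
\end{Theorem}

There are two upper bounds for $d(F)$ which involve two summands only. The
first, $d(F)\le eq_1$, is part of the definition. The second is proved in
Lemma \ref{l.kappa}: for $F\in\cL$,
$$
d(F)\le\kappa(F)\equiv\limsup_{x\to\infty}\frac1{2\oF(x)}
\int_0^x\oF(x-y)\oF(y)dy-\E\xi^+.
$$
It gives a criterion which is as easy to check as membership of $\cS^*$.

\begin{Corollary}\label{cor}
Let $F\in\cL$ and $\kappa(F)<\infty$. If $\E\xi+\kappa(F)<0$, then
{\rm(\ref{wald})} holds for every counting variable. Otherwise it holds
whenever {\rm(\ref{tau})} is satisfied for some $c>\E\xi+\kappa(F)$.
\end{Corollary}

Theorem 1 of [\ref{DFK}] is the case $\kappa(F)=0$ of this corollary. The
long-tailed distributions with $\kappa(F)<\infty$ were studied by Wang
{\it et al.}\ [\ref{WXCY}], who used the same upper limit to estimate local
probabilities of the overall supremum of the walk.

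The proof in [\ref{DFK}] is based on a theorem of Korshunov
[\ref{K2002}]: if $F$ has mean $-a<0$ and is strongly subexponential in the
sense of that paper (all members of $\cS^*$ are), then
\begin{equation}\label{kor}
\P\{M_n>x\}\sim\frac1a\int_x^{x+an}\oF(y)dy
\ \mbox{ as }x\to\infty\mbox{ uniformly in }n\ge1.
\end{equation}
So (A) holds for these distributions as well. For $F\in\cS^*$, Foss,
Korshunov and Palmowski [\ref{FKP}] extended (\ref{kor}) to all random
times independent of the future of the walk. For the zero-mean case within
a smaller class of distributions, see Leipus and \v Siaulys [\ref{LS}].
Relation (\ref{kor}) may fail under our conditions, and we use the
following bound instead.

\begin{Theorem}\label{bound}
{\rm(i)} If $F\in\cL$ and $b>\E\xi+d(F)$, then there is $K$ such that
$$
\P\Bigl\{\max_{0\le m\le n}(S_m-bm)>x\Bigr\}\le Kn\oF(x)
\quad\mbox{for all }n\ge1\mbox{ and }x\in{\bf R}.
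$$

{\rm(ii)} Let $\E\xi<0$. If $\P\{M_n>x\}\le Kn\oF(x)$ for all $n\ge1$ and
$x$, then $d(F)<|\E\xi|$. If $\P\{S_n>x\}\le Kn\oF(x)$ for all $n\ge1$ and
$x$, then $d(F)\le|\E\xi|$.
\end{Theorem}

For $F\in\cS^*$ with negative mean, the linear bound for the tail of $S_n$
is contained in [\ref{DFK}, Theorem 2]. Our last result shows that the new
cases do occur.

\begin{Theorem}\label{examples}
{\rm(i)} For every $D\in(0,\infty)$ there is $F\in\cS$ with
$d(F)=\kappa(F)=D$. It can be chosen so that $\P\{S_\tau>x\}/\oF(x)$ is
unbounded for some counting variable satisfying {\rm(\ref{tau})} with
$c=\E\xi+D$.

{\rm(ii)} There is $F\in\cW$ whose integrated tail distribution is not
subexponential. In particular, $F\notin\cS^*$.

{\rm(iii)} There is $F\in\cS$ with $d(F)=0$ for which {\rm(\ref{J})} fails
for every $\theta\in(0,1]$.
\end{Theorem}

By (i), two walks with negative drift whose increments differ by a constant
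may behave differently: (\ref{wald}) can hold for every $\tau$ for one of
them and not for the other. Part (i) also shows that neither
$\E\xi+\kappa(F)<0$ nor $c>\E\xi+\kappa(F)$ in Corollary \ref{cor} can be
weakened to a non-strict inequality. For the distribution in (ii), relation
(\ref{kor}) fails at every negative drift, since its limit as $n\to\infty$
forces the integrated tail to be subexponential [\ref{K1997}]. For the
distribution in (iii), statement (A) is true at every negative drift, while
(B) is false at every positive drift.

Two finer points are not settled by Theorem \ref{main}. We do not decide
the case $|\E\xi|=d(F)$ for the sum $S_\tau$ taken alone. Also, for (B) at
one fixed drift, our necessary and sufficient condition is explicit only
when $d(F)=0<\E\xi$ (Theorem \ref{positive}). For any other $F\in\cS$,
Lemma \ref{l.test} reduces the question to a single counting variable for
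each $c$.

Section \ref{s.d} contains the properties of $d(F)$. Theorem \ref{bound} is
proved in Section \ref{s.bound}, Theorems \ref{main} and \ref{positive} in
Section \ref{s.main}, and Theorem \ref{examples} in Section \ref{s.ex}. Two
elementary facts are used throughout. First, $t\oF(t)\to0$ as $t\to\infty$.
Second, if $F\in\cL$, then for every $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{potter}
\oF(x-y)\le Ce^{\varepsilon y}\oF(x)
\quad\mbox{for all }x\in{\bf R}\mbox{ and }y\ge0.
\end{equation}

\mysection{Properties of the critical drift}\label{s.d}

For $t>0$, define a finite measure on $(0,\infty)$ by
$H_t(B)=t\,\P\{\xi>t,\ \xi-t\in B\}$. Then
$\overline{H_t}(y)=t\oF(y+t)$ for $y\ge0$, and
\begin{equation}\label{qH}
q_k(t)=\sup_{y\ge0}
\frac{\overline{H_t^{*(k+1)}}(y)}{(k+1)\overline{H_t}(y)}.
\end{equation}
Replacing $\xi$ by $\xi+s$ turns $q_k(t)$ into $(t/(t-s))^kq_k(t-s)$, so
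$d(F)$ is invariant under shifts. An inequality between tails is preserved
by convolution, so (\ref{qH}) also shows that $d(F_1)=cd(F_2)$ whenever
$\oF_1(x)\sim c\oF_2(x)$ with $c>0$.

Ratios similar to $q_k(t)$ appear in Denisov, Dieker and Shneer
[\ref{DDS}, Lemma 2.4], where they are bounded by powers of the ratio for
two summands. To reach the boundary case we need a version which keeps
track of the factor $k+1$. We obtain it by the familiar device of singling
out the largest summand.

\begin{Lemma}\label{l.merge}
Let $H$ be a finite measure on $(0,\infty)$ and put
$u_n(x)=\overline{H^{*n}}(x)/n$. Suppose that $p_2,\ldots,p_m\ge0$ and
\begin{equation}\label{poly}
\sum_{k=2}^mp_k\overline{H^{*k}}(y)\le K\overline H(y)
\quad\mbox{for all }y\ge0.
\end{equation}
Then $\sum_{k=2}^mkp_ku_{n+k-1}(x)\le Ku_n(x)$ for all $n\ge1$ and $x\ge0$.
\end{Lemma}

\begin{proof}
For $n=1$ this is (\ref{poly}). For $n\ge2$, take
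$y=\max(y_2,\ldots,y_n,\ x-y_2-\ldots-y_n)$ in (\ref{poly}) and integrate
with respect to $H(dy_2)\ldots H(dy_n)$.

On the right we get $K$ times the $H^{\otimes n}$-measure of the set where
the sum of the coordinates exceeds $x$ and the first coordinate exceeds all
the others. By symmetry, this measure is at most $u_n(x)$.

On the left, $p_k$ is multiplied by the $H^{\otimes(n+k-1)}$-measure of the
set where the sum of all coordinates exceeds $x$ and the sum of the first
$k$ exceeds each of the remaining ones. The coordinates are positive and
$k\ge2$, so the second requirement is met whenever one of the first $k$
coordinates is maximal. By symmetry (break ties uniformly at random), the
measure of this set is at least $ku_{n+k-1}(x)$.
\end{proof}

\begin{Lemma}\label{l.rho}
Let $q_1<\infty$ and put $\rho=d(F)/e$.

{\rm(i)} We have $q_k^{1/k}\to\rho$. For every $r>\rho$ there are $C$ and
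$t_0$ such that
\begin{equation}\label{geom}
\overline{H_t^{*k}}(y)\le Cr^{k-1}\overline{H_t}(y)
\quad\mbox{for all }k\ge1,\ y\ge0,\ t\ge t_0.
\end{equation}

{\rm(ii)} If {\rm(\ref{poly})} holds with $H=H_t$ for all large $t$, then
$\sum_{k=2}^mkp_k\rho^{k-1}\le K$.

{\rm(iii)} If $F\in\cL$, then $F\in\cS$.
\end{Lemma}

\begin{proof}
(i) By (\ref{qH}) and Lemma \ref{l.merge} with one non-zero coefficient,
$q_{k+l}(t)\le q_k(t)q_l(t)$. Hence the sequence $q_k$ is finite and
submultiplicative, and $q_k^{1/k}$ tends to its infimum. Take
$r_1\in(\rho,r)$ and $l$ such that $q_l<r_1^l$. For large $t$ we have
$q_l(t)\le r_1^l$ and $q_1(t)\le q_1+1$. Therefore $q_k(t)\le C'r_1^k$ for
all $k$, with $C'$ independent of $t$. This gives (\ref{geom}).

(ii) Put $Q(z)=\sum_{k=2}^mkp_kz^{k-1}$ and write $Q(z)^N=\sum_jc_jz^j$.
Applying Lemma \ref{l.merge} $N$ times, we get
$\sum_jc_ju_{j+1}(x)\le K^Nu_1(x)$. So $c_jq_j(t)\le K^N$ for each $j$ and
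all large $t$. As $q_j\ge\rho^j$, it follows that $c_j\rho^j\le K^N$. There
are at most $mN$ non-zero coefficients, so $Q(\rho)^N\le mNK^N$. Take $N$th
roots and let $N\to\infty$.

(iii) For $x\ge2t$,
$$
\P\{\xi_1^++\xi_2^+>x\}\le2\oF(x-t)+2t^{-1}q_1(t)\oF(x-t).
$$
Divide by $\oF(x)$, let $x\to\infty$ and then $t\to\infty$. The upper limit
of the ratio is at most $2$. Its lower limit is at least $2$ for any $F$.
\end{proof}

Next we compare $d(F)$ with $\kappa(F)$. For $A>0$, put
$f_A(y)=\oF(y){\bf I}\{y>A\}$ and
$$
\kappa_k(A)=\sup_{x>0}\frac{f_A^{*(k+1)}(x)}{(k+1)\oF(x)},
\qquad\kappa_k=\lim_{A\to\infty}\kappa_k(A),
$$
where the star denotes convolution of functions. The limit exists by
monotonicity.

\begin{Lemma}\label{l.kappa}
Let $F\in\cL$. Then $\kappa(F)=\kappa_1$, and this value is invariant under
shifts. If it is finite, then
$$
d(F)\le\liminf_{k\to\infty}\kappa_k^{1/k}\le\kappa(F).
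$$
\end{Lemma}

\begin{proof}
Since $F\in\cL$, for every $B>0$,
$$
\limsup_{x\to\infty}\frac{f_B^{*2}(x)}{2\oF(x)}
=\kappa(F)+\int_B^\infty\oF(y)dy.
$$
Hence $\kappa_1\ge\kappa(F)$. For $A\ge B$, the function $f_A^{*2}$ is at
most $f_B^{*2}$ and vanishes on $[0,2A]$. Letting $A\to\infty$ and then
$B\to\infty$, we get $\kappa_1\le\kappa(F)$. A shift by $s$ turns
$f_A^{*2}(x)/\oF(x)$ into $f_{A-s}^{*2}(x-2s)/\oF(x-s)$, which leaves
$\kappa_1$ unchanged because $F\in\cL$.

Now let $\kappa_1(A)<\infty$. Multiply the inequality
$f_A^{*2}(y_1)\le2\kappa_1(A)f_A(y_1)$ by $f_A(y_2)\ldots f_A(y_n)$ and
integrate over the part of the hyperplane $y_1+\ldots+y_n=x$ on which $y_1$
is the largest coordinate. The symmetry argument of Lemma \ref{l.merge}
gives
$$
\frac2{n+1}f_A^{*(n+1)}(x)\le\frac{2\kappa_1(A)}nf_A^{*n}(x).
$$
Therefore $\kappa_k(A)\le\kappa_1(A)^k$, which proves the second
inequality.

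For the first one we show that, for all $k\ge1$, $u>A$ and $x$,
\begin{equation}\label{volume}
\P\{\xi_1>u,\ldots,\xi_{k+1}>u,\ S_{k+1}>x+u-A\}
\le\frac{(k+1)!\,\kappa_k(A)}{(u-A)^k}\,\oF(x).
\end{equation}
Put $s=u-A$. The event in (\ref{volume}) is the same for all
$x\le(k+1)u-s$, so we may assume that $x+s\ge(k+1)u$. By Fubini's theorem,
$f_A^{*(k+1)}(x)$ is the expected volume, in the coordinates
$y_1,\ldots,y_k$, of the random set
$$
\{y_1+\ldots+y_{k+1}=x,\quad A<y_i<\xi_i\mbox{ for all }i\le k+1\}.
$$
On the event in (\ref{volume}) there are $z_i\in[u,\xi_i]$ with sum $x+s$.
The random set then contains all the points $y_i=z_i-w_i$ with $w_i>0$ and
$w_1+\ldots+w_{k+1}=s$. So its volume is at least $s^k/k!$, and
(\ref{volume}) follows.

Taking $k=1$ and $u=t$, we see that $q_1<\infty$. Let $k\ge2$ and consider
the event in the definition of $q_k(t)$. To the part on which all summands
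exceed $(k-1)t$, apply (\ref{volume}) with $u=(k-1)t$. On the remaining
part, some summand lies in $(t,(k-1)t]$, while the other $k$ exceed $t$ and
have sum greater than $x+t$. By (\ref{volume}) with $u=t$, this part has
probability at most
$$
(k+1)\oF(t)\,\frac{k!\,\kappa_{k-1}(A)}{(t-A)^{k-1}}\,\oF(x)
=o(t^{-k})\oF(x)\ \mbox{ as }t\to\infty.
$$
Letting $t\to\infty$ and then $A\to\infty$, we obtain
$q_k\le k!\,(k-1)^{-k}\kappa_k$. It remains to use Lemma \ref{l.rho}(i) and
the convergence $(k!)^{1/k}/(k-1)\to1/e$.
\end{proof}

\mysection{Linear bounds for tails; proof of Theorem \ref{bound}}
\label{s.bound}

The upper bound combines truncation with the exponential Chebyshev
inequality, as in the Fuk--Nagaev inequalities [\ref{SN}]. The truncation
level, however, depends on the path: it is the level at which the truncated
sum changes sign.

\begin{proof}[Proof of Theorem \ref{bound}{\rm(i)}]
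By the shift invariance of $d(F)$ and by (\ref{potter}), we may assume that
$b=0$. Then $a\equiv-\E\xi>d(F)=e\rho$. We may also assume that $x\ge0$,
since for $x<0$ any $K\ge1/\oF(0)$ will do.

{\it The sum.} Choose $r>\rho$ and $\lambda>1$ such that
$2\delta\equiv a-e^\lambda r>0$. Put
$\varphi(t)=\E\{e^{\xi/t};\xi\le t\}$. Since
$t|e^{\xi/t}-1|\le e|\xi|$ for $\xi\le t$, dominated convergence gives
$t(\varphi(t)-1)\to-a$. Fix $t_0\ge1$ so large that (\ref{geom}) holds and
\begin{equation}\label{phi}
t\oF(t)\le r,\qquad\varphi(t)+e^\lambda r/t\le1-\delta/t
\qquad\mbox{for all }t\ge t_0.
\end{equation}
For a given $n$, write $S_n=U(t)+V(t)$, where
$$
U(t)=\sum_{i=1}^n\min(\xi_i,t),\qquad V(t)=\sum_{i=1}^n(\xi_i-t)^+.
$$
We claim that, with $C_1$ independent of $n$, $t\ge t_0$ and
$y\in{\bf R}$,
\begin{equation}\label{key}
\E\{e^{U(\lambda t)/t};\ V(t)>y\}\le C_1ne^{-\delta n/t}\oF(y).
\end{equation}
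For $y\ge0$, decompose according to the set of summands exceeding $t$,
which is non-empty on the event $V(t)>y$. By (\ref{geom}) and the
inequality $\binom nk\le n\binom{n-1}{k-1}$, the left side of (\ref{key})
is at most
$$
\sum_{k=1}^n\binom nk\varphi(t)^{n-k}e^{\lambda k}t^{-k}
\overline{H_t^{*k}}(y)
\le Ce^\lambda n\oF(y)\bigl(\varphi(t)+e^\lambda r/t\bigr)^{n-1}.
$$
For $y<0$, it is at most $(\varphi(t)+e^\lambda\oF(t))^n$, while
$\oF(y)\ge\oF(0)$. In both cases (\ref{key}) follows from (\ref{phi}). The
same decomposition without the exponential weight gives, for
$t\ge\max(n,t_0)$,
\begin{equation}\label{top}
\P\{V(t)>x\}\le Cn\oF(x)(1+r/t)^{n-1}\le Ce^rn\oF(x).
\end{equation}

Put $t_j=\lambda^jt_0$ and $J=\min\{j\ge0:t_j\ge n\}$. The function $U(t)$
is non-decreasing, so
\begin{align*}
\P\{S_n>x\}
&=\P\{S_n>x,\ U(t_J)\le0\}
+\sum_{j=0}^{J-1}\P\{S_n>x,\ U(t_j)\le0<U(t_{j+1})\}\\
&\qquad+\P\{S_n>x,\ U(t_0)>0\}\ \equiv\ P_1+P_2+P_3.
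\end{align*}
If $S_n>x$ and $U(t)\le0$, then $V(t)>x$. Thus $P_1\le Ce^rn\oF(x)$ by
(\ref{top}). Next, $n/t_j>\lambda^{J-1-j}$ for $j<J$, so (\ref{key}) with
$t=t_j$ and $y=x$ yields
$$
P_2\le C_1n\oF(x)\sum_{i=0}^\infty e^{-\delta\lambda^i}.
$$
Finally, by (\ref{key}) with $t=t_0$,
\begin{align*}
P_3&\le\sum_{i=0}^\infty\P\{i<U(t_0)\le i+1,\ V(t_0)>x-i-1\}\\
&\le C_1n\sum_{i=0}^\infty e^{-i/t_0}\oF(x-i-1).
\end{align*}
By (\ref{potter}) with $\varepsilon=1/(2t_0)$, the last series is at most a
constant times $\oF(x)$. We have proved that $\P\{S_n>x\}\le K_1n\oF(x)$.

{\it The maximum.} Take $\varepsilon\in(0,a-d(F))$. The bound just proved,
applied to $\xi+\varepsilon$, and (\ref{potter}) give
$\P\{S_l>x-\varepsilon l\}\le K_2l\oF(x)$ for all $l\ge1$. Put
$A=2\E|\xi|$ and $\beta=\varepsilon/A<1$. By Markov's inequality,
$\P\{S_j\ge-Aj\}\ge1/2$ for all $j\ge0$. Let $\sigma=\inf\{m:S_m>x\}$. If
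$m\le l\le(1+\beta)m$, then $A(l-m)\le\varepsilon l$ and so
$$
\P\{\sigma=m,\ S_l>x-\varepsilon l\}\ge\P\{\sigma=m\}/2.
$$
The sum of $1/l$ over these $l$ is at least $\beta/2$. Summing over
$m\le n$, we get
$$
\frac\beta4\,\P\{M_n>x\}\le\sum_{l=1}^{2n}\frac1l\,
\P\{S_l>x-\varepsilon l\}\le2K_2n\oF(x),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}{\rm(ii)}]
Let $a=-\E\xi$, and fix $b>a$ and $m\ge2$. For large $t$, put
$n_k=[(k-1)t/b]$ and $n=n_m$. Let $y\ge0$. For $2\le k\le m$ and a set
$I\subset\{1,\ldots,n_k\}$ with $k$ elements, let $B_I$ be the intersection
of the two independent events
$$
\Bigl\{\xi_i>t\mbox{ for all }i\in I,\quad
\sum_{i\in I}(\xi_i-t)>y\Bigr\}
$$
and
$$
\Bigl\{\xi_i\le t\mbox{ for all }i\le n,\ i\notin I,\quad
\sum_{i\le n_k,\ i\notin I}\xi_i\ge-(k-1)t\Bigr\}.
$$
The first has probability $t^{-k}\overline{H_t^{*k}}(y)$. For a given $k$,
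the probability of the second depends on neither $y$ nor $I$. It tends to
$1$ as $t\to\infty$, by the law of large numbers and because
$n\oF(t)\to0$. The events $B_I$ are disjoint, also for different $k$, and
$S_{n_k}>y+t$ on $B_I$. Moreover,
$\binom{n_k}k\sim((k-1)t/b)^k/k!$.

Suppose that the bound for $M_n$ holds. Then the union of all $B_I$ has
probability at most $Kn\oF(y+t)\le(Km/b)\overline{H_t}(y)$. Hence, for all
large $t$ and all $y\ge0$,
\begin{equation}\label{lower}
\sum_{k=2}^m\frac{(k-1)^k}{k!\,b^{k-1}}\,\overline{H_t^{*k}}(y)
\le2Km\overline{H_t}(y).
\end{equation}
In particular, $q_1<\infty$. Apply Lemma \ref{l.rho}(ii) and let
$b\downarrow a$. With $j=k-1$, this gives
$$
\sum_{j=1}^{m-1}\frac{j^{j+1}}{j!}\Bigl(\frac\rho a\Bigr)^j\le2Km.
$$
Since $j!\le ej^{j+1/2}e^{-j}$, we arrive at
$$
\sum_{j=1}^{m-1}\sqrt j\,\Bigl(\frac{d(F)}a\Bigr)^j\le2eKm
\quad\mbox{for all }m\ge2.
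$$
If $d(F)\ge a$, the left side grows at least as a multiple of $m^{3/2}$.
Therefore $d(F)<a$.

If only the bound for $S_n$ is assumed, we use the events with $k=m$ and
obtain (\ref{lower}) with the last term alone on the left. The case $m=2$
gives $q_1<\infty$. The same argument then yields
$\sqrt{m-1}\,(d(F)/a)^{m-1}\le2eKm$ for all $m$, whence $d(F)\le a$.
\end{proof}

\mysection{Proofs of Theorems \ref{main} and \ref{positive}}\label{s.main}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Let $F\in\cL$ and $\E\xi+d(F)<0$. By Lemma \ref{l.rho}(iii), $F\in\cS$.
Thus, for each $n$, the ratios $\P\{S_n>x\}/\oF(x)$ and
$\P\{M_n>x\}/\oF(x)$ tend to $n$. By Theorem \ref{bound}(i) with $b=0$,
they are at most $Kn$. Now (\ref{wald}) follows by conditioning on $\tau$
and dominated convergence.

Conversely, let (\ref{wald}) hold for all counting variables, and put
$a=-\E\xi$. The case $\tau=2$ gives
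$$
\P\{x<\xi\le x+a\}\P\{\xi\le-a\}\le\P\{M_2>x\}-\P\{S_2>x\}=o(\oF(x)).
$$
As $\P\{\xi\le-a\}>0$, this shows that $F\in\cL$.

Suppose that $d(F)\ge a$. By Theorem \ref{bound}(ii), for each $j\ge1$
there are $n_j\ge1$ and $x_j$ such that
$\P\{M_{n_j}>x_j\}>4^jn_j\oF(x_j)$. Then $\oF(x_j)<4^{-j}$, so
$x_j\to\infty$. Define the law of $\tau$ by placing mass $2^{-j}/n_j$ at
$n_j$ for each $j$, and the remaining mass at zero. Then $\E\tau=1$ and
$\P\{M_\tau>x_j\}\ge2^j\oF(x_j)$, which contradicts (\ref{wald}). If
$d(F)>a$, the same construction works for $S_\tau$.
\end{proof}

To treat condition (\ref{tau}), we reduce it to one counting variable. Let
$\eta$ have distribution $F$ and be independent of the walk. For $c>0$, put
$\tau_c=\lceil\eta^+/c\rceil$.

\begin{Lemma}\label{l.test}
Let $F\in\cS$ and $c>0$. If
\begin{equation}\label{test}
\P\{M_{\tau_c}>x\}=O(\oF(x))\ \mbox{ as }x\to\infty,
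\end{equation}
then {\rm(\ref{wald})} holds for every counting variable satisfying
{\rm(\ref{tau})}. Otherwise, $\P\{M_\tau>x\}/\oF(x)$ is unbounded for some
counting variable satisfying {\rm(\ref{tau})}.
\end{Lemma}

\begin{proof}
We have $\P\{\tau_c\ge n\}=\oF(c(n-1))$ for $n\ge1$. So (\ref{tau}) implies
that
$$
\varepsilon_N\equiv\sup_{n>N}
\frac{\P\{\tau\ge n\}}{\P\{\tau_c\ge n\}}\to0\ \mbox{ as }N\to\infty.
$$
For $x\ge0$ and $\sigma=\inf\{n:S_n>x\}$,
$$
\P\{M_\tau>x\}=\sum_{n\ge1}\P\{\sigma=n\}\P\{\tau\ge n\}
\le\P\{M_{\min(\tau,N)}>x\}+\varepsilon_N\P\{M_{\tau_c}>x\}.
$$
Divide by $\oF(x)$, let $x\to\infty$ and then $N\to\infty$. Under
(\ref{test}), we get $\limsup\P\{M_\tau>x\}/\oF(x)\le\E\tau$. Fatou's lemma
gives $\liminf\P\{S_\tau>x\}/\oF(x)\ge\E\tau$, and (\ref{wald}) follows.

If (\ref{test}) fails, then by monotone convergence there are
$x_j\to\infty$ and integers $N_j$ such that
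$\P\{M_{\min(\tau_c,N_j)}>x_j\}>4^j\oF(x_j)$. Let $\nu$ be independent of
everything else, with $\P\{\nu=j\}=2^{-j}$ for $j\ge1$, and put
$\tau=\min(\tau_c,N_\nu)$. Then, for $x>c$,
$$
\P\{c\tau>x\}\le\oF(x-c)\P\{cN_\nu>x\}=o(\oF(x)),
$$
while $\P\{M_\tau>x_j\}\ge2^j\oF(x_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
(i) Take $b\in(v,\theta c)$ and put $\beta=b/(\theta c)\in(0,1)$. Since
$b>0$, Theorem \ref{bound}(i) gives $\P\{M_n>x\}\le Kn\oF(x-bn)$. Let
$x>c$. Each of the events $\eta\le c$ and $\eta>x$ contributes at most
$\oF(x)$ to $\P\{M_{\tau_c}>x\}$. If $\eta>c$, then
$\tau_c\le\eta/c+1\le2\eta/c$. By (\ref{potter}), it follows that
$$
\P\{M_{\tau_c}>x\}\le2\oF(x)+K'\E\{\eta\oF(x-b\eta/c);\ 0<\eta\le x\}.
$$
For $0<\eta\le x$, the monotonicity of $\oF$ gives
$$
(1-\beta)\eta\oF(x-b\eta/c)\le\int_{\beta\eta}^\eta\oF(x-\theta y)dy
\le\int_0^x\oF(x-\theta y){\bf I}\{\eta>y\}dy.
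$$
The expectation of the right side is the integral in (\ref{J}). Hence
(\ref{test}) holds and Lemma \ref{l.test} applies.

(ii) Put $b=\theta c<\E\xi$. The probabilities $\P\{S_n\ge bn\}$, $n\ge0$,
are positive and tend to $1$, so their infimum $p$ is positive. For
$0<y\le x$, put $n=\lceil y/c\rceil$ and $z=x-b(n-1)$. Then
$(1-\theta)x\le z\le x-\theta y+b$. Considering the paths on which exactly
one summand exceeds $z$ and the others add up to at least $b(n-1)$, we
obtain
$$
\P\{S_n>x\}\ge n\oF(z)\bigl(p-(n-1)\oF(z)\bigr).
$$
Here $(n-1)\oF(z)\le(x/c)\oF((1-\theta)x)\to0$. By (\ref{potter}), there is
$c_1>0$ such that $\P\{S_n>x\}\ge c_1y\oF(x-\theta y)$ for all large $x$
and all $y\in(0,x]$. With $Y=\min(\eta^+,x)$, this yields
$$
\P\{M_{\tau_c}>x\}\ge c_1\E\{Y\oF(x-\theta Y)\}
\ge c_1\E\int_0^Y\oF(x-\theta y)dy
=c_1\int_0^x\oF(x-\theta y)\oF(y)dy.
$$
By Lemma \ref{l.test}, the left side is $O(\oF(x))$.
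\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
For $F\in\cL$, condition (\ref{J}) is invariant under shifts, by
(\ref{potter}). So the class $\cW$ is shift-invariant. It lies in $\cS$ by
Lemma \ref{l.rho}(iii). For $F\in\cW$, statement (A) follows from part (i),
and (B) follows from Theorem \ref{positive}(i) with $v=\E\xi$.

Conversely, let (A) and (B) be true for all shifts of $F$. By part (i),
$F\in\cL$ and $d(F)<a$ for every $a>0$. Hence $d(F)=0$ and $F\in\cS$. Given
$\theta\in(0,1)$, apply Theorem \ref{positive}(ii) to the shift with mean
$1$ and to some $c\in(1,1/\theta)$. This gives (\ref{J}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemmas \ref{l.kappa} and \ref{l.rho}(iii), $d(F)\le\kappa(F)$ and
$F\in\cS$. Also, (\ref{J}) holds with $\theta=1$. If $\E\xi+d(F)<0$, use
Theorem \ref{main}(i). Otherwise use Theorem \ref{positive}(i).
\end{proof}

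Within $\cS$, the class in Theorem \ref{main}(ii) does not grow if the
maximum is dropped from (\ref{wald}). Indeed, (A) for the sums alone gives
$d(F)\le a$ for all $a>0$. Under positive drift,
$\P\{S_\tau>x\}\ge\P\{M_\tau>x\}\P\{\inf_nS_n\ge0\}$ and the last factor is
positive, so the second statement of Lemma \ref{l.test} holds for the sum
too.

\mysection{Examples; proof of Theorem \ref{examples}}\label{s.ex}

The first two examples develop the construction in
[\ref{DFK}, Theorem 4], where the tail is exponential on each of a sequence
of very long intervals. Here the exponential pieces are multiplied by a
profile $g$. We take
\begin{align*}
&\mbox{for (i):}&&g(u)=\tfrac D2(1+u)^{-3/2},&&
T_j\ge j\mbox{ (to be specified later)};\\
&\mbox{for (ii):}&&g(u)=1,&&T_j=1.
\end{align*}
Start with $x_0=0$ and $\oF(0)=1$. For $j\ge1$, put
$$
L_j=\frac{g(0)}{\oF(x_{j-1})},\qquad\gamma_j=L_j^{-1/2},\qquad
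x_j=x_{j-1}+T_jL_j,\qquad h_j(y)=\frac{g(y/L_j)}{L_j}\,e^{-\gamma_jy},
$$
and let $\oF(x_{j-1}+y)=h_j(y)$ for $0\le y\le T_jL_j$. The functions $g$
and $h_j$ are regarded as zero on the negative half-line.

We have $L_{j+1}\ge L_j\exp(T_j\sqrt{L_j})$. Hence $\gamma_j$ decreases at
least geometrically, and
$x_j\le(\sum_{i\le j}T_i\sqrt{L_i})^2\le\ln^2(L_{j+1}/L_1)$. In particular,
\begin{equation}\label{scales}
\gamma_jx_{j-1}\to0,\qquad
\int_{x_{j-1}}^\infty\oF(y)dy\le g(0)\sum_{i\ge j}\gamma_i=O(\gamma_j).
\end{equation}
Further, $-h_j'/h_j$ lies between $\gamma_j$ and
$\gamma_j+\frac32\gamma_j^2$. So $F$ has a finite mean and is long-tailed.
By (\ref{scales}), for any fixed $m\ge1$, as $j\to\infty$,
\begin{equation}\label{equiv}
\oF(y)\sim h_j(y)\ \mbox{ uniformly in }y\in[x_{j-1},x_j],
\qquad\oF(mx_j)\sim\oF(x_j).
\end{equation}
Consequently $h_j(y)\le(1+o(1))\oF(y)$ uniformly on $[x_{j-1},mx_j]$. Note
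also that
\begin{equation}\label{conv}
h_j^{*i}(y)=\frac{g^{*i}(y/L_j)}{g(y/L_j)}\,h_j(y).
\end{equation}
In case (i), direct integration gives
\begin{equation}\label{gg}
g^{*2}(u)=2D\,\frac{u(u+1)}{(u+2)^2}\,g(u)\le2Dg(u).
\end{equation}
In case (ii), $g^{*i}(u)=u^{i-1}/(i-1)!$ and $x_j\sim L_j$. In both cases,
for fixed $i$ and $m$, the fraction in (\ref{conv}) is bounded uniformly in
$j$ and $y\le mx_j$.

We claim that, for every $m\ge2$,
\begin{equation}\label{kappa.ex}
\kappa_{m-1}\le\limsup_{j\to\infty}\ \sup_{mx_{j-1}<x\le mx_j}
\frac{h_j^{*m}(x)}{m\oF(x)}.
\end{equation}
Let $mx_{j-1}<x\le mx_j$ and $\varepsilon_A=\int_A^\infty\oF(y)dy$. Since
$f_A^{*m}(x)=0$ unless $x_j>A$, only large $j$ matter as $A\to\infty$. In
the integral defining $f_A^{*m}(x)$, at least one of the $m$ variables
exceeds $x_{j-1}$. The region where some variable exceeds $x_j$ contributes
at most $m\oF(x_j)\varepsilon_A^{m-1}=O(\varepsilon_A)\oF(x)$. The region
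where $i\ge1$ variables lie in $(x_{j-1},x_j]$ and the others in
$(A,x_{j-1}]$ contributes at most
$$
(1+o(1))\binom mi\varepsilon_A^{m-i}
\sup_{0\le z\le(m-i)x_{j-1}}h_j^{*i}(x-z).
$$
For $i<m$ this is $O(\varepsilon_A)\oF(x)$, by (\ref{conv}) and because
$h_j(x-z)\sim h_j(x)$. Only the term $i=m$ remains in the limit, which
proves (\ref{kappa.ex}).

\begin{proof}[Proof of Theorem \ref{examples}{\rm(i)}]
By (\ref{conv})--(\ref{kappa.ex}), $\kappa_1\le D$. So Lemmas \ref{l.kappa}
and \ref{l.rho}(iii) give $d(F)\le\kappa(F)\le D$ and $F\in\cS$.

For the opposite inequality, fix $u>0$ and $m\ge2$, and take
$t=1/\gamma_j$. For large $j$, all the points $t+y$ with
$0\le y\le(u+1)L_j$ lie in $(x_{j-1},x_j)$. The hazard rate of $F$ is at
least $1/t$ there. So the density of $H_t$ at such $y$ is at least
$\oF(t+y)$, which is uniformly equivalent to $e^{-1}h_j(y)$. Since
$g^{*m}$ is continuous and $\gamma_jL_j\to\infty$,
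$$
\overline{H_t^{*m}}(uL_j)\ge(e^{-m}+o(1))
\int_{uL_j}^{(u+1)L_j}h_j^{*m}(y)dy\sim e^{-m}t\,h_j^{*m}(uL_j).
$$
On the other hand, $\overline{H_t}(uL_j)\sim e^{-1}t\,h_j(uL_j)$. By
(\ref{qH}) and (\ref{conv}),
$$
q_{m-1}\ge e^{1-m}\frac{g^{*m}(u)}{mg(u)}.
$$
For $u>mB$ we have $g^{*m}(u)\ge mg(u)(\int_0^Bg(y)dy)^{m-1}$, as is seen
from the $m$ disjoint regions where all variables but one are at most $B$.
Since $\int_0^\infty g(y)dy=D$, we get $q_{m-1}\ge(D/e)^{m-1}$. Thus
$d(F)=\kappa(F)=D$ for any choice of $T_j\ge j$.

We now choose the $T_j$ by induction. Given $T_1,\ldots,T_{j-1}$, let $F_j$
be the distribution obtained by taking $T_j=\infty$. Put
$$
\varphi_j=\int_0^\infty e^{\gamma_jy}F_j(dy)\in(1,\infty),\qquad
c_j=\gamma_j^{-1}\ln\varphi_j-\gamma_j.
$$
As $x\to\infty$, $\oF_j(x)$ is asymptotically proportional to
$x^{-3/2}e^{-\gamma_jx}$. Hence $\varphi_j^n\oF_j(c_jn)\to\infty$ as
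$n\to\infty$ and, by Fatou's lemma,
$\liminf_{x\to\infty}\overline{F_j^{*n}}(x)/\oF_j(x)\ge\varphi_j^{n-1}$.
So there are $n_j>n_{j-1}$ (with $n_0=0$) and $y_j\ge\max(j,c_jn_j)$ such
that
\begin{equation}\label{bad}
\oF_j(c_jn_j)\,\overline{F_j^{*n_j}}(y_j)\ge4^j\oF_j(y_j).
\end{equation}
Take $T_j\ge j$ so large that $x_j\ge y_j$. The distributions $F$ and $F_j$
are concentrated on the positive half-line and coincide on $[0,x_j]$.
Therefore (\ref{bad}) holds with $F$ in place of $F_j$.

Put $c=\E\xi+D$. By (\ref{scales}),
$$
\varphi_j=1+\gamma_j\int_0^\infty e^{\gamma_jy}\oF_j(y)dy
\ge1+\gamma_j\bigl(\E\xi-O(\gamma_j)+De^{\gamma_jx_{j-1}}\bigr).
$$
Hence $c_j\ge c+\gamma_j(Dx_{j-1}-O(1))\ge c$ for large $j$. Let
$\P\{\tau=n_j\}=2^{-j}\oF(c_jn_j)$ for $j\ge1$, with the remaining mass at
zero. For large $x$,
$$
\P\{c\tau>x\}\le\oF(x)\sum_{j:\ cn_j>x}2^{-j}=o(\oF(x)).
$$
In particular, $\E\tau<\infty$. But $\P\{S_\tau>y_j\}\ge2^j\oF(y_j)$ by
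(\ref{bad}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}{\rm(ii)}]
For $2L_j\le x\le mx_j$, relations (\ref{equiv}) give
$h_j(x)/\oF(x)=O(e^{-\sqrt{L_j}})$. So only $x\le2L_j$ matter in
(\ref{kappa.ex}), and $\kappa_{m-1}\le2^{m-1}/m!$. By Lemma \ref{l.kappa},
$\kappa(F)\le1$ and $d(F)=0$. Thus (\ref{J}) holds for all $\theta\le1$,
and $F\in\cW$.

Put $I(y)=\int_y^\infty\oF(z)dz$. By (\ref{scales}),
$I(x_j)=O(\gamma_{j+1})=O(\gamma_je^{-\sqrt{L_j}/2})$. Therefore, uniformly
in $y\in[x_{j-1},L_j/4]$,
$$
I(y)=\frac{\oF(y)-\oF(x_j)}{\gamma_j}+I(x_j)\sim\gamma_je^{-\gamma_jy}.
$$
At the points $x=L_j/4$ we obtain
$$
\int_{x_{j-1}}^{x-x_{j-1}}I(x-y)\oF(y)dy
\sim\frac x{L_j}\,\gamma_je^{-\gamma_jx}\sim\frac{I(x)}4.
$$
Since $x_{j-1}\to\infty$, this integral would be $o(I(x))$ if the
integrated tail distribution were subexponential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}{\rm(iii)}]
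Here we perturb a Pareto tail. Let $z_1=3$, $z_{j+1}=\exp(z_j^2)$ and
$\varepsilon_j=(\ln z_j)^{-1/2}$, so that $\varepsilon_j=1/z_{j-1}$ for
$j\ge2$. Put $\oF(x)=\psi(x)/x^2$ for $x\ge1$, where
$$
\psi(x)=\min\Bigl(\sqrt{x/z_j},\ 1+\varepsilon_j(z_j^2-x)\Bigr)
\quad\mbox{for }x\in[z_j,z_j^2],
$$
and $\psi(x)=1$ elsewhere. The function $\oF$ is continuous and decreasing.
Since $1\le\psi(x)\le x^{1/4}$, the mean is finite. On $[z_j,z_j^2]$ the
function $\psi$ is at most $\sqrt{z_j}$ and has Lipschitz constant at most
$\varepsilon_j$. Hence $F\in\cL$.

For large $x$, let $j=j(x)$ be the largest index with $z_j\le x$. Then
$x/2>z_{j-1}^2$, and so
$$
\oF(x-y)\le4\bigl(1+\min(\varepsilon_jy,\sqrt{z_j})\bigr)\oF(x)
\quad\mbox{for }0\le y\le x/2.
$$
If $S_2>x$, then the larger summand exceeds $x/2$. Therefore
$$
\P\{\xi_1>t,\ \xi_2>t,\ S_2>x\}\le2\E\{\oF(x-\min(\xi,x/2));\ \xi>t\}.
$$
These two bounds give, for large $t$,
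$$
q_1(t)\le4t\oF(t)+4\sup_{j\ge j(t)}
t\,\E\{\min(\varepsilon_j\xi,\sqrt{z_j});\ \xi>t\}.
$$
If $z_j\le t$, the expression under the supremum is at most
$t^{3/2}\oF(t)\le t^{-1/4}$. If $z_j>t$, we use
$\sqrt{z_j}\le\varepsilon_jz_j$ and the bound $\psi\le\sqrt{z_{j-1}}$ on
$[1,z_j]$. The expression is then at most
$$
\varepsilon_jt\Bigl(t\oF(t)+\int_t^{z_j}\oF(y)dy\Bigr)
\le2\varepsilon_j\sqrt{z_{j-1}}=\frac2{\sqrt{z_{j-1}}}.
$$
Thus $q_1=0$. Hence $d(F)=0$, and $F\in\cS$ by Lemma \ref{l.rho}(iii).

Finally, fix $\theta\in(0,1]$ and take $x=z_j^2$. For large $j$ and
$1\le y\le\sqrt{z_j}$, we have
$\oF(x-\theta y)\ge\varepsilon_j\theta y\oF(x)$ and $\oF(y)\ge y^{-2}$.
Consequently,
$$
\frac1{\oF(x)}\int_0^x\oF(x-\theta y)\oF(y)dy
\ge\theta\varepsilon_j\int_1^{\sqrt{z_j}}\frac{dy}y
=\frac\theta2\sqrt{\ln z_j}\to\infty,
$$
so (\ref{J}) fails.
\end{proof}

\section*{\normalsize References}

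\newcounter{bibcoun}
\begin{list}{\arabic{bibcoun}.}{\usecounter{bibcoun}\itemsep=0pt}
\small

\item\label{DDS}
Denisov, D., Dieker, A. B. and Shneer, V., 2008.
Large deviations for random walks under subexponentiality: the big-jump
domain. Ann. Probab. 36, 1946--1991.

\item\label{DFK}
Denisov, D., Foss, S. and Korshunov, D., 2010.
Asymptotics of randomly stopped sums in the presence of heavy tails.
Bernoulli 16, 971--994. arXiv:0808.3697.

\item\label{FKP}
Foss, S., Korshunov, D. and Palmowski, Z., 2023.
Maxima over random time intervals for heavy-tailed compound renewal and
L\'evy processes. arXiv:2303.17315.

\item\label{FKZ}
Foss, S., Korshunov, D. and Zachary, S., 2013.
An introduction to heavy-tailed and subexponential distributions, 2nd ed.
Springer.

\item\label{FZ}
Foss, S. and Zachary, S., 2003.
The maximum on a random time interval of a random walk with long-tailed
increments and negative drift. Ann. Appl. Probab. 13, 37--53.

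\item\label{Kl}
Kl\"uppelberg, C., 1988.
Subexponential distributions and integrated tails.
J. Appl. Probab. 25, 132--141.

\item\label{K1997}
Korshunov, D., 1997.
On distribution tail of the maximum of a random walk.
Stochastic Process. Appl. 72, 97--103.

\item\label{K2002}
Korshunov, D., 2002.
Large-deviation probabilities for maxima of sums of independent random
variables with negative mean and subexponential distribution.
Theory Probab. Appl. 46, 355--366.

\item\label{LS}
Leipus, R. and \v Siaulys, J., 2024.
A note on randomly stopped sums with zero mean increments.
Mod. Stoch. Theory Appl. 11, 31--42.

\item\label{SN}
Nagaev, S. V., 1979.
Large deviations of sums of independent random variables.
Ann. Probab. 7, 745--789.

\item\label{WXCY}
Wang, Y., Xu, H., Cheng, D. and Yu, C., 2014.
The local asymptotic estimation for the supremum of a random walk with
generalized strong subexponential summands. arXiv:1406.3234.

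\end{list}

\end{document}
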